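\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\SL}{\operatorname{SL}_n(\R)}
\newcommand{\ASL}{\operatorname{ASL}_n(\R)}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\e}{\varepsilon}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
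\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{standing}{Standing Assumptions}
\numberwithin{equation}{section}

\title[Sharp conditions for uniform approximation]{Sharp conditions for uniform approximation \\ by generic homogeneous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:\R^n\to\R$ be homogeneous of degree $d<n$ and nonsingular along its zero set. Given a nonincreasing function $\psi$, put $V(T)=T^{n-d}\psi(T)$. Kleinbock and Skenderi showed that a generic element of the $\SL$-orbit or the $\ASL$-orbit of $f$ is uniformly $\psi$-approximable at a given target if $\sum_k V(2^k)^{-1}<\infty$. For $n\ge5$ and $1<d<n-1$, we weaken this condition to $\sum_k V(2^k)^{-(n-1)/(n-d)}<\infty$, with no further assumption on $f$. For $\ASL$ the new condition is best possible: it is also necessary when the target is $0$ and the zero set of $f$ is a hyperplane. We also prove that, for $n\ge3$ and almost every smooth perturbation of $f$, the threshold is an explicit multiple of $\log\log T$. The multiple varies along the orbit, so that uniform approximability obeys no zero--one law in general. Vector-valued versions of these results are included.
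\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

By Margulis's solution \cite{Mar} of the Oppenheim Conjecture, an indefinite nondegenerate quadratic form in $n\ge3$ variables takes a dense set of values on $\Z^n$, unless it is proportional to a rational form. For generic forms, and for other generic homogeneous polynomials, the correct exponent in the rate of density is known from the work of Ghosh--Gorodnik--Nevo \cite{GGN}, Athreya--Margulis \cite{AM}, and Kelmer--Yu \cite{KY}; see also \cite{BGH}. Kleinbock and Skenderi \cite{KS1,KS2} refined these results by allowing general approximating functions. They obtained a necessary and sufficient condition for asymptotic approximation, and a sufficient condition for uniform approximation. This paper concerns the latter. We first fix some terminology.

Let $n>\ell\ge1$ be integers. We write $|\cdot|$ for the maximum norm of a vector or matrix, $\|\cdot\|$ for the Euclidean norm, and $\vol$ for Lebesgue measure. The set of primitive points of a lattice $\Lambda$ is $\Lambda_{\pr}$, and $\ASL=\SL\ltimes\R^n$ acts on $\R^n$ by affine maps.

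\begin{defn}
Let $f=(f_1,\dots,f_\ell):\R^n\to\R^\ell$, and let $\psi=(\psi_1,\dots,\psi_\ell):\R_{\ge0}\to(\R_{>0})^\ell$ have nonincreasing components. Let $\nu$ be a norm on $\R^n$, and let $\mathcal P\subseteq\Z^n$.
\begin{itemize}
\item Put $\cZ(f):=f^{-1}(\mathbf 0)\smallsetminus\{\mathbf 0\}$. For $\bxi\in\R^\ell$, put ${}_{\bxi}f:=f-\bxi$.
\item We call $f$ \textsl{admissible} of degree $(d_1,\dots,d_\ell)\in(\R_{>0})^\ell$ if $f_r(t\xx)=t^{d_r}f_r(\xx)$ for all $t\ge0$, $\xx$ and $r$, the map $f$ is $C^1$ away from $\mathbf 0$, the set $\cZ(f)$ is nonempty, and $Df$ is surjective at each point of $\cZ(f)$. We then write
\[ d:=d_1+\dots+d_\ell,\qquad V(T):=T^{n-d}\,\psi_1(T)\cdots\psi_\ell(T). \]
\item We call the pair $(f,\psi)$ \textsl{unweighted} if $d_1=\dots=d_\ell$ and $\psi_1=\dots=\psi_\ell$. This is automatic when $\ell=1$.
\item A map $F:\R^n\to\R^\ell$ is \textsl{uniformly $(\psi,\nu,\mathcal P)$-approximable} if for every large $T$ there is $\vv\in\mathcal P$ with $\nu(\vv)\le T$ and $|F_r(\vv)|\le\psi_r(T)$ for all $r$.
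\end{itemize}
\end{defn}

In the theorems below, $f$ is admissible with $d<n$, the function $\psi$ is nonincreasing, and the norm $\nu$ and the target $\bxi\in\R^\ell$ are arbitrary.

\begin{thm}[{\cite[Theorem 1.7(ii) and Remark 1.9]{KS2}}]\label{KS}
Suppose that $\psi_r(2T)\gg\psi_r(T)$ for each $r$, and that
\begin{equation}\label{old}
\sum_{k=1}^\infty V(2^k)^{-1}<\infty.
\end{equation}
Then $({}_{\bxi}f)\circ g$ is uniformly $(\psi,\nu,\Z^n_{\pr})$-approximable for almost every $g\in\SL$, and uniformly $(\psi,\nu,\Z^n)$-approximable for almost every $g\in\ASL$.
\end{thm}

Condition \eqref{old} comes from the second moment method, by which a random lattice misses a set of volume $V$ with probability $O(1/V)$. For systems of affine forms, \eqref{old} is also necessary, by the theorem of Kleinbock and Wadleigh \cite{KW}. Further sharp laws for linear forms have been found recently; see for instance \cite{KN,SY}. For general nonlinear $f$ we know of no improvement upon \eqref{old}. Our first result gives one.

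\begin{thm}\label{main}
Let $n\ge5$, let $(f,\psi)$ be unweighted, and let $G$ be $\SL$ or $\ASL$. Suppose that one of the following holds.
\begin{itemize}
\item[\rm(i)] We have $\ell<d<n-\ell$ and
\begin{equation}\label{new}
\sum_{k=1}^\infty V(2^k)^{-\frac{n-\ell}{n-d}}<\infty.
\end{equation}
\item[\rm(ii)] We have $\ell<n-\ell\le d$, and $\sum_k V(2^k)^{-\kappa}<\infty$ for some $0<\kappa<(n-\ell)/\ell$.
\end{itemize}
Then $({}_{\bxi}f)\circ g$ is uniformly $(\psi,\nu,\Z^n_{\pr})$-approximable for almost every $g\in G$.
\end{thm}

No curvature is assumed in Theorem \ref{main}. In this generality, \eqref{new} cannot be weakened.

\begin{thm}\label{sharp}
Let $(f,\psi)$ be unweighted, and suppose that $\cZ(f)\cup\{\mathbf 0\}$ is a linear subspace. Put $\kappa:=\max\{1,\frac{n-\ell}{n-d}\}$. If $\sum_kV(2^k)^{-\kappa}=\infty$, then $f\circ g$ is uniformly $(\psi,\nu,\Z^n)$-approximable for almost no $g\in\ASL$.
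\end{thm}

\begin{rmk}
Theorem \ref{sharp} applies in every degree: take $f(\xx)=\|\xx\|^{d/\ell-1}(x_1,\dots,x_\ell)$. In the range of Theorem \ref{main}(i), the two theorems give a zero--one law for such $f$, with criterion \eqref{new}. For the cubic form $x_1(x_1^2+\dots+x_5^2)$, for example, the deciding series is $\sum_kV(2^k)^{-2}$. When $d=n-\ell$, the bound on $\kappa$ in (ii) cannot be increased. Thus, for $\ell=1$ and $n\ge5$, the optimal exponent for $\ASL$ is $(n-1)/(n-d)$ for every integer degree $d<n$.
\end{rmk}

\begin{rmk}
The principal examples of \cite{KY,KS2} are the functions $\sum_{i\le p}|x_i|^\beta-\sum_{i>p}|x_i|^\beta$ with $1\le p<n$. Let $\psi(T)=T^{\beta-n}(\log T)^s$ for large $T$. Theorem \ref{KS} requires $s>1$. If $n\ge5$ and $1<\beta\le n-1$, then Theorem \ref{main} requires only $s>(n-\beta)/(n-1)$.
\end{rmk}

These theorems describe the worst $f$ of a given degree. One would most like to have, for every $f$, a criterion on $\psi$ that separates ``almost every $g$'' from ``almost no $g$'', as in the asymptotic theory. We show that no such dichotomy holds, by finding the threshold for a typical $f$.

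\begin{defn}\label{random}
For each $j\ge1$, fix finitely many smooth functions $b_{j,i}:\Sph\to[0,1]$ with the following properties. Their supports are disjoint and have diameter at most $2^{-j}$; their derivatives of order $s$ are $O_s(4^{sj})$; and the set $\Gamma_j$ on which none of them equals $1$ has measure $O(2^{-j})$. (A grid on the surface of a cube provides such functions.) For $j=0$, use the single function $1$. Given $a>0$, let the $\omega_{j,i}$ be independent and uniformly distributed in $[-a,a]^\ell$, and put
\[ \phi:=\sum_{j\ge0}2^{-j^2}\sum_i\omega_{j,i}\,b_{j,i},\qquad f^\omega_r(\xx):=f_r(\xx)+\|\xx\|^{d_r}\phi_r(\xx/\|\xx\|). \]
The map $\phi$ is $C^\infty$, and each of its derivatives is $O(a)$. We fix any $a$ so small that every $f^\omega$ is admissible. Finally, with $\dint S$ denoting surface measure, put
\[ c(f,\nu):=\frac{2^\ell}{\zeta(n)}\int_{\cZ(f)\cap\{\nu\le1\}}\det\big(Df\,Df^{\mathsf T}\big)^{-1/2}\,\mathrm dS\ \in\R_{>0}. \]
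\end{defn}

\begin{thm}\label{typical}
Suppose that $\ell\le n-2$. For almost every $\omega$ and almost every $g\in\SL$ the following hold, with $c:=c(f^\omega,\nu\circ g^{-1})$.
\begin{itemize}
\item[\rm(i)] If $\liminf_{T\to\infty}V(T)/\log\log T>1/c$, then $({}_{\bxi}f^\omega)\circ g$ is uniformly $(\psi,\nu,\Z^n_{\pr})$-approximable.
\item[\rm(ii)] If $\limsup_{T\to\infty}V(T)/\log\log T<1/c$, then it is not.
\end{itemize}
\end{thm}

Here $(f,\psi)$ need not be unweighted. For $\ell=1$, applying the theorem to countably many $\psi$ gives a law of the iterated logarithm:
\[ \limsup_{T\to\infty}\ \frac{T^{n-d}}{\log\log T}\ \min_{\vv\in\Z^n_{\pr},\ \nu(\vv)\le T}|f^\omega(g\vv)-\xi|=\frac1{c(f^\omega,\nu\circ g^{-1})}. \]
Minima of independent random variables behave in the same way \cite{RS}.

\begin{cor}\label{nolaw}
Suppose that $\ell\le n-2$ and that $V(T)=b\log\log T$ for large $T$, where $b$ is a sufficiently large constant. Then for almost every $\omega$, the set of $g\in\SL$ for which $({}_{\bxi}f^\omega)\circ g$ is uniformly $(\psi,\nu,\Z^n_{\pr})$-approximable is neither null nor conull.
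\end{cor}

\begin{rmk}
We do not improve Theorem \ref{KS} for every $f$ when $n\le4$ or when $(f,\psi)$ is weighted, and a gap remains between Theorems \ref{main} and \ref{sharp} when $d\ge n-\ell$. Optimality is proved for $\ASL$ only. We expect the threshold of Theorem \ref{typical} to hold for individual curved examples, such as quadratic forms, but we have not proved this.
\end{rmk}

The idea behind Theorem \ref{main} is as follows. When $d>\ell$, the region in which we seek a lattice point widens toward the origin. The absence of short solutions therefore persists under fairly large perturbations of $g$. We show that the high-frequency part of the count of long solutions cannot concentrate on so stable an event. The orthogonality we use is that of the classical proof of the Khintchine--Groshev Theorem \cite{Sp}, and the separate treatment of high and low frequencies is in the spirit of \cite{GSW}. Theorem \ref{sharp} uses dual lattice vectors, as does \cite{KW}. The use of a random boundary to obtain Poisson statistics for lattice points, on which Theorem \ref{typical} rests, goes back to Sinai \cite{Sin} and Major \cite{Maj}.

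Section \ref{gen} contains the results that do not involve $f$, the chief one being Theorem \ref{moving}. The statements above are deduced in \S\ref{app}.

\section{General results}\label{gen}

Put $m:=n-\ell$ and $e(x):=e^{2\pi ix}$. Let $\T$ be the torus of real $\ell\times m$ matrices modulo integer matrices. For $\yy\in\R^\ell$, let $\langle\yy\rangle:=\min_{\pp\in\Z^\ell}|\yy+\pp|$.

We start with a fourth moment count. As in \cite{Ro}, the configurations are sorted by rank. We use Blichfeldt's bound \cite{Bl}: if a symmetric convex body $\mathcal C\subset\R^s$ contains $s$ linearly independent points of a lattice of covolume $D$, then it contains $O_s(\vol(\mathcal C)/D)$ points of that lattice.

\begin{lem}\label{count}
Let $n\ge5$, $m\ge3$, $0<\e\le1/4$, and $K,t,R\ge1$. Put $\rho:=R/(Kt)$. Let $\Sigma$ be the number of tuples $(\kk_i,\qq_i)_{i=1}^4$ in $\Z^\ell\times\Z^m$ such that $K/2<|\kk_i|\le K$, $|\qq_i|\le t$, each of the pairs $\qq_1,\qq_2$ and $\qq_3,\qq_4$ is linearly independent, and
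\[ \sum_{i=1}^4\kk_i\qq_i^{\mathsf T}=0,\qquad |\kk_1\qq_1^{\mathsf T}+\kk_2\qq_2^{\mathsf T}|\le R. \]
Then
\[ \Sigma\ll_{n,\e}K^{2\ell}t^{2m}\big(R^mK^{-n}+\rho^{m-1-\e}+K^{-\ell}t^{5/2}\big). \]
\end{lem}

\begin{proof}
Let $W\subseteq\R^4$ be the span of the $m$ rows of the matrix $(\qq_1,\dots,\qq_4)$. The $\ell$ rows of $(\kk_1,\dots,\kk_4)$ lie in $W^\perp$, so $\dim W\in\{2,3\}$. Once $W$ and the $\kk_i$ are chosen, the $m$ rows are integer points of the convex body
\[ \mathcal C:=\{\xx\in W:|\xx|\le t,\ |x_1\kk_1+x_2\kk_2|=|x_3\kk_3+x_4\kk_4|\le R\}, \]
and they span $W$. On $\mathcal C$, the value of $x_2$ confines $x_1$ to an interval of length $4R/K$, and likewise for $x_4$ and $x_3$.

Suppose that $\dim W=3$. Then $W=\zz^\perp$ for some $\zz\in\Z^4_{\pr}$, and $\kk_i=z_i\jj$ for some nonzero $\jj\in\Z^\ell$. There are $O((K/|\zz|)^\ell)$ choices of $\jj$, and $|z_4|\ge|\zz|/2$. Projection to the first three coordinates maps $W\cap\Z^4$ bijectively to a lattice of covolume $|z_4|$. It maps $\mathcal C$ to a body of volume $O(t^2R/K)$. Since $n\ge5$, this case contributes
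\[ \ll\sum_{\zz\in\Z^4_{\pr}}\Big(\frac K{|\zz|}\Big)^\ell\Big(\frac{t^2R}{K|\zz|}\Big)^m\ll K^{2\ell}t^{2m}R^mK^{-n}. \]

Suppose that $\dim W=2$. Let $p_{ij}$ be the Pl\"ucker coordinates of $W\cap\Z^4$. They are at most $2t^2$ in absolute value, and $p_{12}p_{34}\ne0$ by the independence hypothesis. Let $P\le H\le4t^2$ be the powers of $2$ for which
\[ P/2<\max\{|p_{12}|,|p_{34}|\}\le P,\qquad H/2<\max_{i,j}|p_{ij}|\le H. \]
There are $O(P^2H^{2+\e})$ planes with given $P$ and $H$. Indeed, in the relation $p_{12}p_{34}=p_{13}p_{24}-p_{14}p_{23}$ one of the products on the right is nonzero. After the other four coordinates are chosen, the divisor bound applies to that product.

If $p_{ij}\ne0$, then projection to the coordinates $i,j$ maps $W\cap\Z^4$ bijectively to a lattice of covolume $|p_{ij}|$. Hence
\[ \#(\mathcal C\cap\Z^4)\ll t^2\min\{1/H,\rho/P\}. \]
The lattice $W^\perp\cap\Z^4$ has covolume $\asymp H$, and its successive minima are at least $1$. It therefore has $O(K^2/H+K)$ points of norm at most $K$. So this case contributes
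\[ \ll t^{2m}\sum_{P\le H\le4t^2}P^2H^{2+\e}\big(K^{2\ell}H^{-\ell}+K^\ell\big)\min\{1/H,\rho/P\}^m, \]
the sum being over powers of $2$. The coefficient of $K^{2\ell}t^{2m}$ is at most
\[ \sum_PP^{3-\ell}\sum_HH^{1+\e}\min\{1/H,\rho/P\}^m\ll\rho^{m-1-\e}\sum_PP^{4+\e-n}\ll\rho^{m-1-\e}. \]
The coefficient of $K^\ell t^{2m}$ is $\ll\sum_{H\le4t^2}H^{4+\e-m}\ll t^{5/2}$.
\end{proof}

The next theorem concerns linear forms with arbitrary moving targets.

\begin{thm}\label{moving}
Let $n\ge5$, $1<\delta<m/\ell$, $c_0>0$, and $1\le L\le S^{1/5}$. Let $\cQ\subset\Z^m$ be a set of pairwise linearly independent vectors. Put $\cQ_t:=\{\qq\in\cQ:t/2<|\qq|\le t\}$, and suppose that $\#\cQ_t\ge c_0t^m$ for all $t\ge S$. For each $\qq\in\cQ$, let $\gamma_\qq\in\R^\ell$ be arbitrary. Let $\mathcal H$ be the set of $\alpha\in\T$ such that
\[ \langle\alpha\qq-\gamma_\qq\rangle>S^{-m/\ell}(|\qq|/S)^{1-\delta}\qquad\text{for all $\qq\in\cQ$ with $S/2<|\qq|\le LS$}. \]
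Then $\vol(\mathcal H)\ll L^{-m}$, where the implied constant depends only on $n,\ell,\delta,c_0$.
\end{thm}

For comparison, the second moment method gives the bound $L^{-m+\ell(\delta-1)}$.

\begin{proof}
All constants below depend only on $n,\ell,\delta,c_0$. Note that $m\ge3$, since $m>\ell$. Put $K_0:=S^{m/\ell}$. For $\sigma\ge1$, let $\cN_\sigma$ be the open neighborhood of $\mathcal H$ of radius $(2m\sigma^\delta K_0S)^{-1}$ in the maximum norm. These sets decrease as $\sigma$ grows. It suffices to bound the finite quantity
\[ M:=1+\sup_{1\le\sigma\le L}\sigma^m\vol(\cN_\sigma). \]
Fix $\tau\in[\tau_0,L]$, where $\tau_0$ is a large constant, and put $t:=\tau S$. By the definition of $\cN_\tau$,
\begin{equation}\label{gap}
\langle\alpha\qq-\gamma_\qq\rangle>1/J\quad\text{for all $\alpha\in\cN_\tau$ and $\qq\in\cQ_t$},\qquad\text{where }J:=2K_0\tau^{\delta-1}.
\end{equation}

\smallskip
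\noindent\textsl{Step 1: decomposition by frequency.}
Fix a real Schwartz function $\chi$ on $\R^\ell$ such that $\int\chi=1$, $\chi(\yy)\le0$ for $|\yy|\ge1$, and $\widehat\chi$ is supported in a cube $[-A,A]^\ell$ with $A\ge1$. One may take a multiple of $(1-\|\yy\|^2)\varphi(\yy)^2$, where $\varphi$ is a real band-limited Schwartz function that is sufficiently concentrated near $\mathbf 0$.

Put $K_i:=2^iK_0$ and $\sigma_i:=2^{i/\delta}$, and let $I$ be least with $K_I\ge AJ$. Then
\begin{equation}\label{top}
2^I\ll\tau^{\delta-1}.
\end{equation}
In particular $\sigma_I\le\tau$, as $\tau_0$ is large. Let $\mathcal K_0:=\{\kk\in\Z^\ell:0<|\kk|\le K_0\}$, and let $\mathcal K_i:=\{\kk\in\Z^\ell:K_i/2<|\kk|\le K_i\}$ for $i\ge1$. Let $\cD_i$ be the class of all functions
\[ \Delta(\alpha)=t^{-m}\sum_{\qq\in\cQ_t}\sum_{\kk\in\mathcal K_i}b_{\qq,\kk}\,e(\kk\cdot\alpha\qq),\qquad|b_{\qq,\kk}|\le1. \]
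This class is invariant under translations of $\T$. Define
\[ E_i:=\tau^m\sup_{\Delta\in\cD_i}\int_{\cN_{\sigma_i}}|\Delta|^2,\qquad Y:=\sum_{i=0}^IE_i^{1/2}. \]
The frequencies $\kk\qq^{\mathsf T}$ are distinct, so Parseval's identity gives
\begin{equation}\label{parseval}
E_i\ll\tau^mK_i^\ell t^{-m}=2^{i\ell}.
\end{equation}
By Poisson summation and \eqref{gap}, for $\alpha\in\cN_\tau$ we have
\[ t^{-m}\sum_{\qq\in\cQ_t}\sum_{\kk\in\Z^\ell}\widehat\chi(\kk/J)\,e\big(\kk\cdot(\alpha\qq-\gamma_\qq)\big)\le0. \]
The terms with $\kk=\mathbf 0$ sum to at least $c_0$. Hence there are $\Delta_i\in\cD_i$ with $\sum_{i\le I}|\Delta_i|\gg1$ on $\cN_\tau$. Since $\cN_\tau\subseteq\cN_{\sigma_i}$ for $i\le I$, Minkowski's inequality yields
\begin{equation}\label{detect}
\big(\tau^m\vol(\cN_\tau)\big)^{1/2}\ll Y.
\end{equation}

\smallskip
\noindent\textsl{Step 2: a band-limited majorant.}
Fix $1\le i\le I$ and $\Delta\in\cD_i$. Write $K:=K_i$, $R:=2mKS$, $\cN:=\cN_{\sigma_i}$, and $h:=\vol(\cN)$. Thus $\cN$ is a union of balls of radius $1/R$. With $\beta:=m/\delta-\ell>0$, we have
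\begin{equation}\label{hbound}
2^{i\ell}h\le M2^{-i\beta}.
\end{equation}
Choose a trigonometric polynomial $\mu\ge0$ on $\T$, with frequencies of norm at most $R$, such that $\int\mu\ll1$ and $\mu\ge R^{\ell m}$ on the ball of radius $2/R$ about $0$. A constant multiple of a product of Fej\'er kernels will do. The function $F:=\mu*\mathbf 1_\cN$ has frequencies of norm at most $R$, and
\[ F\ge\mathbf 1_\cN,\qquad\|F\|_1\ll h,\qquad\|F\|_2\ll h^{1/2}. \]
Expand $|\Delta|^2$ as a sum over $\qq,\qq'\in\cQ_t$. Write it as $\Phi+\Psi$, where $\Phi$ collects the terms with $\qq=\qq'$. Then $\int_\cN|\Delta|^2\le\int F\Phi+\int F\Psi$.

\smallskip
\noindent\textsl{Step 3: the off-diagonal terms.}
Let $\Sigma$ be as in Lemma \ref{count}, and take $\e:=\min\{1/4,m-\ell\delta\}$. The squared moduli of the Fourier coefficients of $\Psi$ at frequencies of norm at most $R$ have sum at most $t^{-4m}\Sigma$. We have $\rho=2m/\tau$ and $t\le S^{6/5}$. Using \eqref{top} and $m\ge3$, we obtain
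\[ R^mK^{-n}\ll2^{-i\ell},\qquad\rho^{m-1-\e}\ll\tau^{-\ell(\delta-1)}\ll2^{-i\ell},\qquad K^{-\ell}t^{5/2}\le2^{-i\ell}. \]
The Cauchy--Schwarz inequality now gives
\begin{equation}\label{off}
\tau^m\Big|\int F\Psi\Big|\ll h^{1/2}\,\tau^mK^\ell t^{-m}\,2^{-i\ell/2}=(2^{i\ell}h)^{1/2}.
\end{equation}

\smallskip
\noindent\textsl{Step 4: the diagonal terms.}
We have $\Phi(\alpha)=t^{-2m}\sum_{\qq\in\cQ_t}\sum_{\jj}c_{\qq,\jj}\,e(\jj\cdot\alpha\qq)$, where $c_{\qq,\jj}\ll K^\ell$. Only terms with $|\jj||\qq|\le R$ contribute to $\int F\Phi$, and these have $|\jj|\le4mK/\tau\le K$. Hence there are $\Delta'_s\in\cD_s$, for $0\le s\le i$, such that
\[ \tau^m\int F\Phi\ll2^{i\ell}\Big(h+\sum_{s=0}^i\int F|\Delta'_s|\Big). \]
The function $F$ is a superposition of translates of $\mathbf 1_\cN$ with total weight $O(1)$. Moreover $\cN\subseteq\cN_{\sigma_s}$, and $\cD_s$ is translation invariant. Therefore $\int F|\Delta'_s|\ll h^{1/2}\tau^{-m/2}E_s^{1/2}$. Since $2^{i\ell}\ll\tau^m$ by \eqref{top}, we conclude that
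\begin{equation}\label{diag}
\tau^m\int F\Phi\ll2^{i\ell}h+(2^{i\ell}h)^{1/2}\,Y.
\end{equation}

\smallskip
\noindent\textsl{Step 5: conclusion.}
By \eqref{hbound}, \eqref{off} and \eqref{diag}, we have $E_i\ll2^{-i\beta/2}(M^{1/2}+Y)^2$ for $1\le i\le I$. Given $i_0\in\N$, we use this for $i>i_0$ and use \eqref{parseval} for $i\le i_0$. This gives
\[ Y\le C2^{i_0\ell/2}+C2^{-i_0\beta/4}(M^{1/2}+Y), \]
with $C$ independent of $i_0$. For large $i_0$, the term containing $Y$ on the right can be absorbed on the left. Now apply \eqref{detect} and take the supremum over $\tau$, using $\vol(\cN_\tau)\le1$ for $\tau<\tau_0$. We obtain
\[ M^{1/2}\le C'2^{i_0\ell/2}+C'2^{-i_0\beta/4}M^{1/2}, \]
with $C'$ independent of $i_0$. Taking for $i_0$ a large constant proves that $M\ll1$.
\end{proof}

We close this section with two standard tools.

\begin{thm}[Siegel \cite{Sie}, Rogers \cite{Ro}, Schmidt \cite{Sch}]\label{mean}
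Let $\Lambda$ be a Haar-random unimodular lattice in $\R^n$. Let $u:\R^n\to\R_{\ge0}$ and $U:\R^n\times\R^n\to\R_{\ge0}$ be Borel functions.
\begin{itemize}
\item[\rm(i)] We have $\E\sum_{\xx\in\Lambda_{\pr}}u(\xx)=\zeta(n)^{-1}\int u$.
\item[\rm(ii)] If $n\ge3$, then $\E\sum_{\xx,\yy\in\Lambda_{\pr},\,\yy\ne\pm\xx}U(\xx,\yy)=\zeta(n)^{-2}\iint U$. In particular, for integrable $u$, the sum in {\rm(i)} has variance at most $2\int u^2$.
\item[\rm(iii)] A given Borel set of infinite volume almost surely contains infinitely many points of $\Lambda$.
\end{itemize}
\end{thm}

The second is a multivariate form of Le Cam's inequality \cite{LC}.

\begin{lem}\label{lecam}
Let $\mathbf X_i$ be finitely many independent random vectors in $\Z_{\ge0}^N$. Let $Z_i$ be the sum of the coordinates of $\mathbf X_i$, and suppose that it has finite mean. The total variation distance from $\sum_i\mathbf X_i$ to the vector with the same mean and independent Poisson coordinates is
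\[ \ll\sum_i\big(\E[Z_i(Z_i-1)]+(\E Z_i)^2\big), \]
with an absolute implied constant.
\end{lem}

\begin{proof}
By coupling the summands separately, we reduce to a single vector $\mathbf X$. Let $\mathbf e_k$ be the standard basis vectors. Both $\mathbb P(Z\ge2)$ and $\sum_k|\mathbb P(\mathbf X=\mathbf e_k)-\E X_k|$ are at most $\E[Z\mathbf 1_{Z\ge2}]\le\E[Z(Z-1)]$. For the Poisson vector, the corresponding bound is $(\E Z)^2$. The triangle inequality completes the proof.
\end{proof}

\section{Applications to homogeneous functions}\label{app}

We write points of $\R^n=\R^m\times\R^\ell$ as $\xx=(\xx',\xx'')$.

\begin{proof}[Proof of Theorem \ref{main}]
In either case there is $d'\le d$ such that
\[ \ell<d'<m\qquad\text{and}\qquad\sum_kV(2^k)^{-m/(n-d')}<\infty. \]
In case (i) take $d'=d$, and in case (ii) take $d'$ close to $m$. Put $\delta:=d'/\ell$. Call $g\in G$ \textsl{good} if for all large $k$ there is $\vv\in\Z^n_{\pr}$ with $\nu(\vv)\le2^k$ and $|f(g\vv)-\bxi|\le\psi_1(2^{k+1})$. The good elements form a Borel set. As $\psi$ is nonincreasing, it suffices to show that this set is conull.

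For an $\ell\times m$ matrix $\alpha$, define $u_\alpha\in\SL$ by $u_\alpha\xx:=(\xx',\xx''+\alpha\xx')$. By Fubini's theorem and the right invariance of Haar measure, it is enough to prove the following: for almost every $g\in G$, the element $gu_\alpha$ is good for almost every $\alpha\in[0,1]^{\ell\times m}$.

Write $g\xx=g_0(\xx+\zz)$ with $g_0\in\SL$, and put $\tilde f:=f\circ g_0$. Fix $\xx_*\in\cZ(f)$. For almost every $g$, the derivative of $\tilde f$ in the last $\ell$ variables is invertible at $\yy:=g_0^{-1}\xx_*$. Fix such a $g$. Euler's identity gives $D\tilde f(\yy)\yy=\mathbf 0$, so $\yy'\ne\mathbf 0$, and we rescale $\yy$ so that $|\yy'|=1$. The implicit function theorem provides a bounded map $\Theta$, defined near $(\yy',\mathbf 0)$, such that $\tilde f(\xx',\Theta(\xx',\mathbf w))=\mathbf w$.

Let $\cQ$ be the set of $\qq\in\Z^m_{\pr}$ for which $\qq/|\qq|$ lies in a small fixed neighborhood of $\yy'$. These vectors are pairwise linearly independent, and $\#\cQ_t\gg t^m$ for large $t$. For large $\qq\in\cQ$, put
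\[ \gamma_\qq:=|\qq|\,\Theta\Big(\frac{\qq+\zz'}{|\qq|},\,|\qq|^{-d/\ell}\bxi\Big)-\zz''. \]
By homogeneity, $\tilde f((\qq,\gamma_\qq)+\zz)=\bxi$. The point $(\qq,\gamma_\qq)+\zz$ has norm $\asymp|\qq|$, so $D\tilde f=O(|\qq|^{d/\ell-1})$ on the unit ball about it. Let $\pp\in\Z^\ell$ be nearest to $\gamma_\qq-\alpha\qq$, and put $\vv:=(\qq,\pp)\in\Z^n_{\pr}$. Then, for some $C$ independent of $\qq$ and $\alpha$,
\begin{equation}\label{transfer}
\nu(\vv)\le C|\qq|,\qquad|f(gu_\alpha\vv)-\bxi|\le C|\qq|^{d/\ell-1}\langle\alpha\qq-\gamma_\qq\rangle.
\end{equation}

Let $c_1>0$ be a small constant, and put
\[ T_k:=2^k/C,\qquad L_k:=\min\big\{c_1V(2^{k+1})^{1/(n-d')},\,T_k^{1/6}\big\},\qquad S_k:=T_k/L_k. \]
Then $\sum_kL_k^{-m}<\infty$, $S_k\to\infty$, and $1\le L_k\le S_k^{1/5}$ for large $k$. We apply Theorem \ref{moving} and the Borel--Cantelli Lemma. For almost every $\alpha$ and all large $k$, there is $\qq\in\cQ$ with
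\[ S_k/2<|\qq|\le T_k,\qquad\langle\alpha\qq-\gamma_\qq\rangle\le S_k^{-(n-d')/\ell}|\qq|^{1-\delta}. \]
By \eqref{transfer}, the associated vector $\vv$ satisfies $\nu(\vv)\le2^k$ and
\[ |f(gu_\alpha\vv)-\bxi|^\ell\le C^\ell S_k^{d'-n}T_k^{d-d'}=C^\ell L_k^{n-d'}T_k^{d-n}\le\psi_1(2^{k+1})^\ell, \]
provided that $c_1$ is small enough. Thus $gu_\alpha$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Put $\delta:=d/\ell$. After composing $f$ with an element of $\SL$, we may assume that $f^{-1}(\mathbf 0)=\R^m\times\{\mathbf 0\}$. Admissibility and compactness of the sphere then give
\begin{equation}\label{flat}
|f(\xx)|\gg|\xx|^{\delta-1}|\xx''|.
\end{equation}
Fix $A\in\N$, and put $\e_k:=\psi_1(2^k)$ and $B_k:=\{\xx:|\xx|\le A2^k,\ |f(\xx)|\le\e_k\}$. For each $g$ there is an $A$ such that $\nu(\vv)\le2^k$ implies $|g\vv|\le A2^k$. It therefore suffices to show that, for almost every unimodular lattice $\Lambda$ and almost every $\zz\in\R^n/\Lambda$, the set $\Lambda+\zz$ misses infinitely many $B_k$.

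Fix $\theta>0$. We claim that there are $w_k>0$ with
\begin{equation}\label{width}
\vol\{\xx\in B_k:|\xx''|>w_k\}\le\theta,\qquad2^{km}w_k^\ell\asymp_{f,A,\theta}V(2^k)^\kappa.
\end{equation}
If $\delta\le1$, take $w_k:=C\e_k2^{k(1-\delta)}$ with $C$ large; the set in \eqref{width} is then empty by \eqref{flat}. If $\delta>1$, then \eqref{flat} gives, for every $S>0$,
\[ \vol\{\xx\in B_k:|\xx|\le S\}\ll\e_k^\ell\int_{|\xx'|\le S}|\xx'|^{\ell-d}\,\mathrm d\xx'\ll\e_k^\ell S^{n-d}. \]
Choose $S_k\asymp\e_k^{-\ell/(n-d)}$ so that this volume is at most $\theta$, and put $w_k:=C\e_kS_k^{1-\delta}$. By \eqref{flat}, the points of $B_k$ with $|\xx|>S_k$ have $|\xx''|\le w_k$. Also $2^{km}w_k^\ell\asymp(2^k/S_k)^m\asymp V(2^k)^\kappa$. This proves the claim.

The sets
\[ B_k^*:=\Big\{\yy:\frac{\theta}{A2^{k+1}}<|\yy'|\le\frac\theta{A2^k},\ |\yy''|\le\frac\theta{w_k}\Big\} \]
are bounded and disjoint, and $\vol(B_k^*)\asymp V(2^k)^{-\kappa}$. Duality preserves Haar measure on the space of lattices. So, by Theorem \ref{mean}(iii), the dual of almost every $\Lambda$ meets infinitely many $B_k^*$.

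Let $\yy\in B_k^*$ be a dual vector. Every $\xx\in\Lambda+\zz$ satisfies $\yy\cdot\xx\equiv\yy\cdot\zz\pmod1$. On the other hand, $|\yy\cdot\xx|\le n\theta$ whenever $\xx\in B_k$ and $|\xx''|\le w_k$. As $\zz$ varies, $\yy\cdot\zz$ is uniformly distributed modulo $1$. Together with \eqref{width}, this shows that $\Lambda+\zz$ misses $B_k$ for a set of $\zz$ of measure at least $1-(2n+1)\theta$. The set of $\zz$ for which this happens infinitely often has at least the same measure. Now let $\theta\to0$ along a sequence.
\end{proof}

\begin{standing}
For the rest of the paper, $\ell\le n-2$ and $f^\omega$ is as in Definition \ref{random}. The lattice $\Lambda$ is Haar-random and independent of $\omega$, and $\eta$ is a fixed norm on $\R^n$. For $\boldsymbol\e\in(\R_{>0})^\ell$ we write
\[ B^\omega(\boldsymbol\e,T):=\{\xx:\eta(\xx)\le T,\ |f^\omega_r(\xx)-\xi_r|\le\e_r\text{ for all }r\}. \]
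The \textsl{direction} of $\xx\ne\mathbf 0$ is $\xx/\|\xx\|$.
\end{standing}

The parameter $\omega$ ranges over a compact product space, and $\omega\mapsto f^\omega|_{\Sph}$ is continuous into $C^1$.

\begin{lem}\label{volume}
The function $\omega\mapsto c(f^\omega,\eta)$ is continuous. Put $v:=T^{n-d}\e_1\cdots\e_\ell$. The following hold as $T\to\infty$, uniformly in $\omega$ and in bounded $\boldsymbol\e$.
\begin{itemize}
\item[\rm(i)] We have $\vol B^\omega(\boldsymbol\e,T)=\big(\zeta(n)c(f^\omega,\eta)+o(1)\big)v+O(1)$.
\item[\rm(ii)] For every Borel set $U\subseteq\Sph$, the points of $B^\omega(\boldsymbol\e,T)$ with $\|\xx\|\ge T^{1/2}$ and direction in $U$ form a set of volume $O(v\operatorname{diam}U)$.
\end{itemize}
\end{lem}

\begin{proof}
By compactness, we may let $\omega$ tend to a fixed $\omega_0$. By Euler's identity, $f^{\omega_0}|_{\Sph}$ is a submersion at its zeros. Cover these zeros by finitely many charts in which $f^{\omega_0}$, together with $n-1-\ell\ge1$ further functions, is a coordinate system. After shrinking the charts, the same is true of $f^\omega$ for $\omega$ near $\omega_0$, and the Jacobians converge uniformly as $\omega\to\omega_0$. This gives the continuity assertion.

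If $\mathbf u\in\Sph$ and $t\mathbf u\in B^\omega(\boldsymbol\e,T)$, then $f^\omega(\mathbf u)$ lies in a box of volume $2^\ell t^{-d}\e_1\cdots\e_\ell$. This box shrinks to $\mathbf 0$ as $t\to\infty$. For $t$ larger than a constant, the charts show that such $\mathbf u\in U$ have measure $O(t^{-d}\e_1\cdots\e_\ell\operatorname{diam}U)$. Integrating against $t^{n-1}\mathrm dt$ proves (ii). It also shows that, for $0<s<1$, the part of $B^\omega(\boldsymbol\e,T)$ on which $\eta\le sT$ has volume $O(1+s^{n-d}v)$.

The remaining part is the dilate by $T$ of the set of $\xx$ with $s<\eta(\xx)\le1$ for which $f^\omega(\xx)$ lies in a box of volume $2^\ell T^{-d}\e_1\cdots\e_\ell$, again shrinking to $\mathbf 0$. The level sets of $\eta$ are null in the cone $\cZ(f^{\omega_0})$. By the coarea formula and the convergence of the Jacobians, this part has volume $\big((1-s^{n-d})\zeta(n)c(f^{\omega_0},\eta)+o(1)\big)v$. Letting $s\to0$ proves (i).
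\end{proof}

\begin{thm}\label{sequence}
Let $\theta>1$ and $T_k:=\theta^k$. Let $\boldsymbol\e_k\in(\R_{>0})^\ell$ be a bounded sequence such that $v_k:=T_k^{n-d}\prod_r\e_{k,r}=O(\log k)$. Put $B_k:=B^\omega(\boldsymbol\e_k,T_k)$ and $c:=c(f^\omega,\eta)$. Almost surely, the following hold.
\begin{itemize}
\item[\rm(i)] If $\liminf_kv_k/\log k>1/c$, then $\Lambda_{\pr}$ meets $B_k$ for all large $k$.
\item[\rm(ii)] If $\limsup_kv_k/\log k<1/c$, then $\Lambda_{\pr}$ misses $B_k$ for infinitely many $k$.
\end{itemize}
\end{thm}

\begin{proof}
Divide the indices into blocks $N\le k<2N$, where $N$ is a large power of $2$. In such a block we use the level $j:=10\log_2N$ of Definition \ref{random}. Let $B_{k,i}$ be the set of $\xx\in B_k$ with $\|\xx\|\ge T_k^{1/2}$ and $b_{j,i}(\xx/\|\xx\|)=1$, and let $B_k':=\bigcup_iB_{k,i}$.

Varying only the coefficient of level $0$ shows that
\begin{equation}\label{point}
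\mathbb P(\xx\in B_k)\ll\|\xx\|^{-d}\textstyle\prod_r\e_{k,r}.
\end{equation}
Since $\Gamma_j$ has measure $O(N^{-10})$, integration gives
\begin{equation}\label{rest}
\E\vol(B_k\smallsetminus B_k')\ll k^{-9}.
\end{equation}
By Theorem \ref{mean}(i) and the Borel--Cantelli Lemma, $\Lambda_{\pr}$ almost surely misses $B_k\smallsetminus B_k'$ for all large $k$. We may therefore work with $B_k'$.

Let $\omega'$ be the collection of all coefficients of levels other than $j$. Put
\[ X_{k,i}:=\#(\Lambda_{\pr}\cap B_{k,i}),\qquad X_k:=\sum_iX_{k,i},\qquad\lambda_k:=\E[X_k\mid\Lambda,\omega']. \]
Given $\Lambda$ and $\omega'$, the vector $(X_{k,i})_k$ depends only on $\omega_{j,i}$. These vectors are thus conditionally independent.

\smallskip
\noindent\textsl{Step 1: the conditional means.}
Put $u_{k,i}(\xx):=\mathbb P(\xx\in B_{k,i}\mid\omega')$ and $u_k:=\sum_iu_{k,i}$, so that $\lambda_k=\sum_{\xx\in\Lambda_{\pr}}u_k(\xx)$. Varying $\omega_{j,i}$ shows that $u_k\ll2^{\ell j^2}T_k^{-d/2}\ll T_k^{-d/3}$. Lemma \ref{volume} then gives
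\begin{equation}\label{ubounds}
\int u_k\ll\log N,\qquad\int u_{k,i}\ll N^{-10}\log N,\qquad\int u_k^2\ll T_k^{-d/4}.
\end{equation}
By Theorem \ref{mean}, the mean squares of $\lambda_k-\zeta(n)^{-1}\int u_k$ are summable, so these differences tend to $0$ almost surely. By \eqref{rest}, so do the differences $\int u_k-\E[\vol(B_k)\mid\omega']$. By uniform continuity, changing the coefficients of level $j$ changes $c$ by $o(1)$. Lemma \ref{volume}(i) now shows that almost surely
\begin{equation}\label{means}
\lambda_k=c\,v_k+o(\log k).
\end{equation}

\smallskip
\noindent\textsl{Step 2: Poisson approximation.}
Let $I$ be a subset of the block whose distinct elements differ by at least $(\log N)^2$. Put $Z_i:=\sum_{k\in I}X_{k,i}$. The support of $b_{j,i}$ contains no antipodal points, so Theorem \ref{mean} gives
\[ \sum_i\E[Z_i(Z_i-1)]\le\E\sum_i\Big(\sum_{k\in I}\vol B_{k,i}\Big)^2+2\sum_{\substack{k,k'\in I\\k<k'}}\E\vol(B_k\cap B_{k'}). \]
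The first term is $O(N^{-10}(N\log N)^2)$ by Lemma \ref{volume}. By \eqref{point}, each summand in the second is $O(v_{k'}\theta^{-(n-d)(k'-k)})$. Hence the total is $O(N^{-7})$. Similarly, by Theorem \ref{mean} and \eqref{ubounds},
\[ \sum_i\E\big[\E[Z_i\mid\Lambda,\omega']^2\big]\le\E\sum_i\Big[\Big(\int\sum_{k\in I}u_{k,i}\Big)^2+2\int\Big(\sum_{k\in I}u_{k,i}\Big)^2\Big]\ll N^{-7}. \]
We apply Lemma \ref{lecam} conditionally on $\Lambda$ and $\omega'$. It shows that the conditional law of $(X_k)_{k\in I}$ is that of independent Poisson variables with means $\lambda_k$, up to a total variation error whose expectation is $O(N^{-7})$.

\smallskip
\noindent\textsl{Step 3: conclusion.}
Fix a rational $s\in(0,1)$. Taking $I=\{k\}$, we obtain
\[ \mathbb P\big(X_k=0\text{ and }\lambda_k\ge(1+s)\log k\big)\le k^{-1-s}+O(k^{-7}), \]
which is summable in $k$. Taking $I$ of cardinality $\asymp N/(\log N)^2$, we obtain
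\[ \mathbb P\big(X_k\ne0\text{ and }\lambda_k\le(1-s)\log N\text{ for all }k\in I\big)\le(1-N^{s-1})^{\#I}+O(N^{-7}), \]
which is summable over powers of $2$. Statements (i) and (ii) follow from \eqref{means} and the Borel--Cantelli Lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{typical}]
Fix a countable dense set of norms on $\R^n$. Below we apply Theorem \ref{sequence} to $\Lambda=g\Z^n$, with $\eta$ in this set and with countably many sequences $(T_k,\boldsymbol\e_k)$. We may thus discard a single null set of pairs $(\omega,g)$. The quantity $c(f^\omega,\eta)$ is monotone in $\eta$, and $c(f^\omega,s\eta)=s^{d-n}c(f^\omega,\eta)$. In particular it is continuous in $\eta$. Note also that $\log\log T_k\sim\log k$.

(i) Choose a rational $b<\liminf V(T)/\log\log T$ and a norm $\eta\ge\nu\circ g^{-1}$ such that $b\,c(f^\omega,\eta)>1$. Choose a rational $\theta>1$ so close to $1$ that $T_k^{n-d}\prod_r\psi_r(T_{k+1})\ge b\log k$ for large $k$. For such $k$, obtain $\boldsymbol\e_k$ from $\psi(T_{k+1})$ by decreasing the first coordinate until $v_k=b\log k$. By Theorem \ref{sequence}(i), for all large $k$ there is $\vv\in\Z^n_{\pr}$ with $g\vv\in B_k$. This $\vv$ solves the required inequalities for every $T\in[T_k,T_{k+1}]$.

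(ii) Choose a norm $\eta\le\nu\circ g^{-1}$ such that $\limsup V(T)/\log\log T<1/c(f^\omega,\eta)$. Take $\theta=2$ and $\boldsymbol\e_k=\psi(2^k)$. Every solution $\vv$ at $T=2^k$ satisfies $g\vv\in B_k$. By Theorem \ref{sequence}(ii), there are infinitely many $k$ with no solution.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nolaw}]
By compactness, $c(f^\omega,\nu)>1/b$ for all $\omega$ once $b$ is large. Given $\omega$, choose a line through the origin that misses $\cZ(f^\omega)$. Let $g_s\in\SL$ multiply this line by $s^{n-1}$ and its orthogonal complement by $s^{-1}$. Then $\cZ(f^\omega)\cap g_s\{\nu\le1\}$ lies in a ball of radius $O(1/s)$ about the origin, so $c(f^\omega,\nu\circ g_s^{-1})\to0$ as $s\to\infty$. The continuous function $g\mapsto c(f^\omega,\nu\circ g^{-1})$ therefore exceeds $1/b$ on one nonempty open set and is less than $1/b$ on another. Theorem \ref{typical} completes the proof.
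\end{proof}

\begin{thebibliography}{GSW}

\bibitem[AM]{AM} J.\,S.~Athreya and G.\,A.~Margulis, \emph{Values of random polynomials at integer points}, J. Mod. Dyn. \textbf{12} (2018); arXiv:1802.00792.

\bibitem[BGH]{BGH} P.~Bandi, A.~Ghosh, and J.~Han, \emph{A generic effective Oppenheim theorem for systems of forms}, arXiv:2003.06114.

\bibitem[Bl]{Bl} H.\,F.~Blichfeldt, \emph{Notes on geometry of numbers}, Bull. Amer. Math. Soc. \textbf{27} (1921).

\bibitem[GGN]{GGN} A.~Ghosh, A.~Gorodnik, and A.~Nevo, \emph{Optimal density for values of generic polynomial maps}, Amer. J. Math. \textbf{142} (2020); arXiv:1801.01027.

\bibitem[GSW]{GSW} L.~Guth, N.~Solomon, and H.~Wang, \emph{Incidence estimates for well spaced tubes}, Geom. Funct. Anal. \textbf{29} (2019).

\bibitem[KY]{KY} D.~Kelmer and S.~Yu, \emph{Values of random polynomials in shrinking targets}, Trans. Amer. Math. Soc. \textbf{373} (2020); arXiv:1812.04541.

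\bibitem[KN]{KN} T.~Kim and V.~Neckrasov, \emph{Twisted Diophantine approximation II: uniform theory}, arXiv:2609.36412.

\bibitem[KS1]{KS1} D.~Kleinbock and M.~Skenderi, \emph{Khintchine-type theorems for values of subhomogeneous functions at integer points}, Monatsh. Math. \textbf{194} (2021), 523--554.

\bibitem[KS2]{KS2} D.~Kleinbock and M.~Skenderi, \emph{Inhomogeneous Diophantine approximation for generic homogeneous functions}, arXiv:2205.01361.

\bibitem[KW]{KW} D.~Kleinbock and N.~Wadleigh, \emph{An inhomogeneous Dirichlet theorem via shrinking targets}, Compos. Math. \textbf{155} (2019); arXiv:1709.04082.

\bibitem[LC]{LC} L.~Le Cam, \emph{An approximation theorem for the Poisson binomial distribution}, Pacific J. Math. \textbf{10} (1960).

\bibitem[Maj]{Maj} P.~Major, \emph{Poisson law for the number of lattice points in a random strip with finite area}, Probab. Theory Related Fields \textbf{92} (1992).

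\bibitem[Mar]{Mar} G.\,A.~Margulis, \emph{Discrete subgroups and ergodic theory}, in: Number theory, trace formulas and discrete groups (Oslo, 1987), Academic Press, 1989.

\bibitem[RS]{RS} H.~Robbins and D.~Siegmund, \emph{On the law of the iterated logarithm for maxima and minima}, Proc. Sixth Berkeley Symp. Math. Statist. Probab., Vol.~III, 1972.

\bibitem[Ro]{Ro} C.\,A.~Rogers, \emph{Mean values over the space of lattices}, Acta Math. \textbf{94} (1955).

\bibitem[Sch]{Sch} W.\,M.~Schmidt, \emph{A metrical theorem in geometry of numbers}, Trans. Amer. Math. Soc. \textbf{95} (1960).

\bibitem[Sie]{Sie} C.\,L.~Siegel, \emph{A mean value theorem in geometry of numbers}, Ann. of Math. \textbf{46} (1945).

\bibitem[Sin]{Sin} Ya.\,G.~Sinai, \emph{Poisson distribution in a geometric problem}, Adv. Soviet Math. \textbf{3} (1991).

\bibitem[Sp]{Sp} V.\,G.~Sprind\v zuk, \emph{Metric theory of Diophantine approximations}, Winston, 1979.

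\bibitem[SY]{SY} A.~Str\"ombergsson and S.~Yu, \emph{A zero-one law for improvements to Dirichlet's theorem in arbitrary dimension}, arXiv:2602.16258.

\end{thebibliography}

\end{document}
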